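\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Automorphisms and liftings for masas of the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
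We study the image of the atomic masa under an automorphism of the Calkin algebra. Assuming the Continuum Hypothesis, we show that this image need not have a commutative lift. In fact there is an automorphism for which no uncountable set of projections in the image lifts to commuting operators, and which has no bounded linear lifting on the atomic masa. Hence it is independent of ZFC whether automorphisms preserve liftability of the atomic masa. We also prove, in ZFC, that every automorphism is inner on a subalgebra of the atomic masa whose density is the continuum.
\end{abstract}

\maketitle

\section{Introduction}

The Calkin algebra $\Q$ is the quotient of the bounded operators on a separable infinite-dimensional Hilbert space by the compact operators. In 1972 Johnson and Parrott \cite{JP} proved that the quotient map carries every maximal abelian self-adjoint subalgebra, or \emph{masa}, onto a masa of $\Q$. The basic example is the \emph{atomic masa} $\D\cong\ell^\infty/c_0$, the image of the diagonal operators.

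Not all masas of $\Q$ arise in this way. Anderson \cite{And} used the Continuum Hypothesis (CH) to build a masa which is generated by projections and has no commutative lift, and Shelah and Stepr\=ans \cite{SS} obtained such masas from weaker assumptions. Koszmider \cite{Kos} has recently shown under CH that there are non-liftable masas in a large range of isomorphism types, including that of $\D$. Each of these masas is built one element at a time, and the constructions do not relate its position in $\Q$ to the position of $\D$.

The automorphisms of $\Q$ have a parallel history. Brown, Douglas and Fillmore \cite{BDF} asked whether they are all inner. Phillips and Weaver \cite{PW} constructed outer automorphisms from CH, while Farah \cite{Far} proved it consistent with ZFC that there are none. Farah also gave a second construction from CH, and the automorphisms it produces are inner on $\D$ \cite[Theorem 1.1]{Far}. Some rigidity survives in every model of set theory: it has just been shown that all automorphisms preserve the Fredholm index \cite{Ind}. We refer to \cite{FGVV} for a survey of this circle of problems.

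It is therefore natural to ask whether liftability is also preserved. Can an automorphism of $\Q$ carry $\D$ to a masa with no commutative lift? As far as we know this question has remained open. We answer it in \S\ref{moving}. An automorphism is called \emph{locally inner} if it agrees with an inner automorphism on each separable subalgebra, and $\pi$ denotes the quotient map.

\begin{theorem*}
Assume CH. There is a locally inner automorphism $\Phi$ of $\Q$ such that, for every masa $M$ of the bounded operators, no uncountable set of projections in $\Phi(\pi(M))$ lifts to pairwise commuting operators. Moreover, the restriction of $\Phi\circ\pi$ to the diagonal operators has no bounded linear lifting.
\end{theorem*}

This goes beyond the results above in three ways. The non-liftable masa is an automorphic image of $\D$, so it shares every property of $\D$ that can be expressed inside $\Q$. A single automorphism handles all liftable masas, atomic or not. And lifting fails for every uncountable set of projections, although every countable set of commuting projections in $\Q$ has commuting lifts. We also show that the automorphic images of $\D$ fall into $2^{\aleph_1}$ unitary equivalence classes.

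One might expect that $\Phi$ could be chosen so that no nonseparable subalgebra of $\Phi(\D)$ has a commutative lift. In \S\ref{fixed} we show that this is impossible. No set-theoretic hypothesis is needed for this.

\begin{theorem*}
Every automorphism of $\Q$ agrees with an inner automorphism on a $C^*$-subalgebra of $\D$ of density $2^{\aleph_0}$.
\end{theorem*}

Like the construction in \cite{PW}, ours builds the automorphism along a chain of separable subalgebras and uses Voiculescu's double commutant theorem at successor stages. Phillips and Weaver pass through limit stages by keeping their unitaries self-adjoint, commuting, and joined by paths of bounded length. We need more freedom at successor stages, so we use a different condition which is still preserved at limits.

Notation and the facts we quote are collected in \S\ref{prelim}. In \S\ref{limits} we introduce the condition just mentioned and prove that it passes to countable limits. In \S\ref{moving} we construct the automorphisms and deduce the results on liftings. In \S\ref{fixed} we prove the second theorem, and we finish with an example and a comment on what remains undecided.

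\section{Preliminaries}\label{prelim}

Let $\Hi$ be a Hilbert space with orthonormal basis $(\xi_j)_{j\in\N}$. We write $\B$ and $\K$ for the bounded and the compact operators on $\Hi$, and $\pi:\B\to\Q=\B/\K$ for the quotient map. A \emph{lift} of $x\in\Q$ is an element of $\pi^{-1}(x)$. We identify $\ell^\infty$ with the diagonal operators, so that $\D=\pi(\ell^\infty)$. We write $[x,y]=xy-yx$ and $\Ad u(x)=uxu^*$. A subset of $\B$ or of $\Q$ is \emph{commutative} if its elements commute pairwise. A subset of $\Q$ \emph{has a commutative lift} if it is the image of a commutative subset of $\B$.

A \emph{separable subalgebra} will always mean a separable $C^*$-subalgebra of $\Q$ containing the unit. If $A$ is one, then $\widetilde A:=\pi^{-1}(A)$ is a separable $C^*$-algebra containing $\K$. The commutant of $A$ in $\Q$ is denoted by $A'$. We use the following results.

\begin{enumerate}
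\item[(V)] If $A$ is a separable subalgebra, then $A''=A$ \cite[Corollary 1.9]{Voi}.
\item[(A)] If $A$ is a separable subalgebra, then $\K$ has an approximate unit $(E_n)$ of positive contractions with $\|[E_n,T]\|\to0$ for all $T\in\widetilde A$ \cite[Theorem 1]{Arv}.
\item[(JP)] If $M$ is a masa of $\B$, then $\pi(M)$ is a masa of $\Q$ \cite{JP}.
\end{enumerate}

If $M$ is a masa of $\B$, then $\pi(M)$ has uncountably many projections. Indeed, $M$ contains a sequence of nonzero orthogonal projections $P_n$, and $\pi(\sum_{n\in S}P_n)$ determines $S\subseteq\N$ up to a finite set. By contrast we have the following.

\begin{lemma}\label{countable}
Let $C\subseteq\Q$ be commutative and let $A$ be a separable subalgebra. Then only countably many projections $p\in C$ satisfy $\dist(p,A)<1/3$.
\end{lemma}

\begin{proof}
Assign to each such $p$ a point within $1/3$ of it in a fixed countable dense subset of $A$. Distinct commuting projections are at distance $1$, so this assignment is injective.
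\end{proof}

Borel subsets of $\B$ are taken with respect to the weak operator topology. The closed balls of $\B$ are compact and metrizable in this topology, so there are $2^{\aleph_0}$ Borel sets. The algebra $\Q$ also has cardinality $2^{\aleph_0}$.

\section{Null sequences and limits of inner maps}\label{limits}

Two unitaries $u$ and $v$ induce the same map on a subalgebra $A$ exactly when $u^*v\in A'$. We shall work with a stronger relation, which takes lifts into account.

\begin{definition}
Let $A$ be a separable subalgebra. A sequence $(U_n)$ of unitaries in $\B$ is \emph{$A$-null} if
\[
\|[U_n,T]\|\to0\ \text{ for all }T\in\widetilde A
\quad\text{and}\quad
\|U_n\xi-\xi\|\to0\ \text{ for all }\xi\in\Hi.
\]
We write $G(A)$ for the set of $u\in\Q$ for which there is an $A$-null sequence $(U_n)$ with $\pi(U_n)=u$ for every $n$.

A \emph{pair} $(A,u)$ consists of a separable subalgebra $A$ and a unitary $u\in\Q$. The pair $(B,v)$ \emph{extends} $(A,u)$ if $A\subseteq B$ and $u^*v\in G(A)$.
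\end{definition}

\begin{remark}
It suffices to check the two limits for $T$ in a dense subset of $\widetilde A$ and for $\xi$ in the basis. Any two terms of a sequence of lifts of $u$ differ by a unitary in $1+\K$, so the definition is close in spirit to the proper approximate unitary equivalence of Dadarlat and Eilers \cite{DE}.
\end{remark}

The purpose of this definition is the following theorem.

\begin{theorem}\label{fusion}
Let $(A_n,u_n)$, $n\geq1$, be a sequence of pairs, each extending the one before it, and let $A$ be the closure of $\bigcup_nA_n$. Then there is a unitary $u\in\Q$ such that $(A,u)$ extends every $(A_n,u_n)$.
\end{theorem}

\begin{lemma}\label{group}
Let $A\subseteq B$ be separable subalgebras.
\begin{enumerate}
\item $G(A)$ is a subgroup of the unitary group of $A'$, and $G(B)\subseteq G(A)$.
\item Extension of pairs is transitive. If $(B,v)$ extends $(A,u)$, then $\Ad v=\Ad u$ on $A$.
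\item If $h\in A'$ is self-adjoint, then $e^{ih}\in G(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Termwise products and adjoints of $A$-null sequences are $A$-null, and $B$-null sequences are $A$-null. If $(U_n)$ is an $A$-null sequence of lifts of $u$ and $T\in\widetilde A$, then $\|[u,\pi(T)]\|\leq\|[U_n,T]\|\to0$. This proves (1), and (2) follows from (1).

For (3), let $R$ be a self-adjoint lift of $h$, take $(E_n)$ as in (A), and put $R_n:=(1-E_n)R(1-E_n)$. Each $R_n$ is a self-adjoint lift of $h$, and $R_n\to0$ strongly. If $T\in\widetilde A$, then $[R,T]$ is compact, and so
\[
\|[R_n,T]\|\leq\|(1-E_n)[R,T](1-E_n)\|+2\|R\|\,\|[E_n,T]\|\to0.
\]
Since $\|[e^{iR_n},T]\|\leq\|[R_n,T]\|$ and $\|e^{iR_n}\xi-\xi\|\leq\|R_n\xi\|$, the lifts $e^{iR_n}$ of $e^{ih}$ form an $A$-null sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fusion}]
For each $k$ choose a dense sequence $(T_{k,j})_j$ in $\widetilde A_k$, and put $F_n:=\{T_{k,j}:k,j\leq n\}\subseteq\widetilde A_n$. We choose unitary lifts $V_n$ of $u_n^*u_{n+1}$ recursively, writing $W_0:=1$ and $W_n:=V_1\cdots V_n$. Because $u_n^*u_{n+1}\in G(A_n)$, we can arrange that
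\begin{equation}\label{choice}
\|[V_n,T]\|<2^{-n}\quad\text{and}\quad\|V_n\xi-\xi\|<2^{-n}
\end{equation}
for all $T\in F_n$ and all $\xi\in\{\xi_j,\,W_{n-1}^*\xi_j:j\leq n\}$. For $j\leq n$ we then have
\[
\|W_n\xi_j-W_{n-1}\xi_j\|<2^{-n}
\quad\text{and}\quad
\|W_n^*\xi_j-W_{n-1}^*\xi_j\|<2^{-n}.
\]
Hence both $(W_n)$ and $(W_n^*)$ converge strongly, and the limit $W$ of $(W_n)$ is a unitary. Set $u:=u_1\pi(W)$.

Let $Z_m:=W_{m-1}^*W$. Since $\pi(W_{m-1})=u_1^*u_m$, the unitary $Z_m$ is a lift of $u_m^*u$. For $\xi\in\Hi$ we have $\|Z_m\xi-\xi\|=\|W\xi-W_{m-1}\xi\|\to0$. Also $Z_m$ is the strong limit of $V_m\cdots V_n$ as $n\to\infty$, so \eqref{choice} gives $\|[Z_m,T]\|\leq2^{1-m}$ for $T\in F_m$. Thus the sequence $(Z_m)$ is $A_k$-null for every $k$.

Now fix $k$. For $m\geq k$ we have $u_k^*u_m\in G(A_k)$ by Lemma \ref{group}. So $u_k^*u_m$ has a unitary lift $Y_m$ with $\|[Y_m,T_{k,j}]\|<1/m$ and $\|Y_m\xi_j-\xi_j\|<1/m$ for all $j\leq m$. The sequence $(Y_mZ_m)_{m\geq k}$ is $A_k$-null, and each of its terms is a lift of $u_k^*u$. Therefore $u_k^*u\in G(A_k)$.
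\end{proof}

\section{Automorphisms and commutative lifts}\label{moving}

This section is devoted to the next theorem and its two corollaries.

\begin{theorem}\label{main}
Assume CH, and let $\F$ be a family of at most $\aleph_1$ commutative subsets of $\Q$. There are locally inner automorphisms $\Phi_\sigma$ of $\Q$, indexed by $\sigma\in\{0,1\}^{\omega_1}$, with the following properties.
\begin{enumerate}
\item For every $\sigma$ and all $C,D\in\F$, only countably many projections $p\in C$ satisfy $\Phi_\sigma(p)\in D$.
\item The masas $\Phi_\sigma(\D)$ are pairwise distinct.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{nolift}
Assume CH. There is a locally inner automorphism $\Phi$ of $\Q$ with the following properties.
\begin{enumerate}
\item If $M$ is a masa of $\B$, then no uncountable set of projections in $\Phi(\pi(M))$ has a commutative lift. In particular, $\Phi(\pi(M))$ is a masa of $\Q$ with no commutative lift.
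\item There is no bounded linear map $L:\ell^\infty\to\B$ with $\pi\circ L=\Phi\circ\pi$ on $\ell^\infty$.
\end{enumerate}
As $\Phi$ ranges over such automorphisms, the masas $\Phi(\D)$ fall into $2^{\aleph_1}$ unitary equivalence classes.
\end{corollary}

\begin{corollary}\label{independent}
If ZFC is consistent, then the statement ``$\Phi(\D)$ has a commutative lift for every automorphism $\Phi$ of $\Q$'' is independent of ZFC.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{nolift}]
Let $\F$ consist of all commutative sets of the form $\pi(Z)$ with $Z\subseteq\B$ Borel. By CH we may apply Theorem \ref{main} to $\F$. Let $\Phi$ be any one of the $\Phi_\sigma$.

(1) A masa $M$ is weakly closed, so $\pi(M)\in\F$. Any commutative subset of $\B$ lies in a maximal one $Z$. This $Z$ is its own commutant and hence weakly closed, so $\pi(Z)\in\F$. Thus $\Phi(\pi(M))\cap\pi(Z)$ contains only countably many projections. The last assertion follows from (JP), since $\pi(M)$ has uncountably many projections.

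(2) Suppose that $L$ exists. Each functional $x\mapsto\langle L(x)\xi_j,\xi_i\rangle$ on $\ell^\infty$ is the sum of an element of $\ell^1$ and a bounded functional $\nu_{ij}$ which vanishes on $c_0$. We remove the $\nu_{ij}$ by an argument of Whitley \cite{Whi}.

Fix an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. Suppose that $S_1,\dots,S_k$ are distinct members of it, and that $x_l\in\ell^\infty(S_l)$ are contractions with $\nu_{ij}(x_l)\geq\varepsilon>0$. Then $x_1+\dots+x_k$ has norm at most $1$ modulo $c_0$, so $k\varepsilon\leq\|\nu_{ij}\|$. Hence each $\nu_{ij}$ is nonzero on $\ell^\infty(S)$ for only countably many members $S$. Choose a member $S$ such that every $\nu_{ij}$ vanishes on $\ell^\infty(S)$.

The bounded map $T\mapsto L(\chi_T)$, defined on the compact space $\{0,1\}^S$ of subsets of $S$, now has continuous matrix coefficients. Its range $Z$ is therefore compact in the weak operator topology. The set $\pi(Z)=\{\Phi(\pi(\chi_T)):T\subseteq S\}$ is commutative, so it belongs to $\F$. It consists of uncountably many projections of $\Phi(\D)$, which contradicts Theorem \ref{main}(1).

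Finally, the masas $\Phi_\sigma(\D)$ are distinct, and each unitary equivalence class has at most $\aleph_1$ members. So there are at least $2^{\aleph_1}$ classes. There cannot be more, because $\Q$ has only $2^{\aleph_1}$ subsets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{independent}]
The statement fails under CH by Corollary \ref{nolift}. By \cite{Far} it is relatively consistent with ZFC that every automorphism of $\Q$ is inner. The image $s$ of the unilateral shift is a unitary of index $-1$ with $s\D s^*=\D$. Every unitary $w\in\Q$ can be written as $\pi(U)s^k$, with $U\in\B$ unitary and $k\in\Z$. Hence $w\D w^*=\pi(U\ell^\infty U^*)$ has a commutative lift.
\end{proof}

We turn to the theorem. Theorem \ref{fusion} takes care of the limit stages, and the next two lemmas take care of the successor stages.

\begin{lemma}\label{move}
Let $A$ be a separable subalgebra, let $X$ be a countable set of self-adjoint elements of $\Q\setminus A$, and let $\Omega$ be a countable union of commutative subsets of $\Q$. There are $v_0,v_1\in G(A)$ such that, for every $x\in X$, the elements $v_0xv_0^*$ and $v_1xv_1^*$ lie outside $\Omega$ and do not commute with each other.
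\end{lemma}

\begin{proof}
The self-adjoint part of $A'$ is a real Banach space. By (V), for each $x\in X$ the elements commuting with $x$ form a proper closed subspace of it. Baire's theorem gives a self-adjoint $h\in A'$ with $[h,x]\neq0$ for all $x\in X$.

It follows that $[[h,x],x]\neq0$ for all $x\in X$. (This is a simple case of the Kleinecke--Shirokov theorem.) Indeed, if $[x,h]$ commuted with $x$, then we would have $e^{itx}he^{-itx}=h+it[x,h]$ for all real $t$. The left side is bounded in $t$ and the right side is not.

Write $\gamma_t:=\Ad e^{ith}$ and $f_x(t):=[\gamma_t(x),x]$. The function $f_x$ is given by an everywhere convergent power series, and $f_x'(0)=i[[h,x],x]\neq0$. So $f_x$ has only countably many zeros. Let $\Lambda$ be the countable subgroup of $\R$ generated by the real zeros of all the $f_x$, and let $I\subseteq\R$ contain exactly one point of each coset of $\Lambda$. Then $I$ is uncountable, and for distinct $s,t\in I$ and $x\in X$ we have
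\[
[\gamma_s(x),\gamma_t(x)]=\gamma_t(f_x(s-t))\neq0.
\]
In particular, for a given $x\in X$, a commutative set contains $\gamma_t(x)$ for at most one $t\in I$. So all but countably many $t\in I$ satisfy $\gamma_t(X)\cap\Omega=\emptyset$. Choose two of them, $t_0\neq t_1$, and put $v_j:=e^{it_jh}$. These unitaries lie in $G(A)$ by Lemma \ref{group}(3).
\end{proof}

\begin{lemma}\label{step}
Let $(A,u)$ be a pair and let $\Omega$ be a countable union of commutative subsets of $\Q$. Let $Y\subseteq\Q$ be countable, and let $d\in Y\setminus A$ be a projection. There are pairs $(B_0,w_0)$ and $(B_1,w_1)$ extending $(A,u)$ such that
\begin{enumerate}
\item $Y\subseteq B_j\cap w_jB_jw_j^*$ for $j=0,1$;
\item $w_jpw_j^*\notin\Omega$ for $j=0,1$ and every projection $p\in\Omega\cap(B_j\setminus A)$;
\item $w_0dw_0^*$ and $w_1dw_1^*$ do not commute.
\end{enumerate}
\end{lemma}

\begin{proof}
We first put $Y$ into the domain. Let $A^+:=C^*(A,Y)$, and let $X$ consist of $d$ and the projections in $\Omega\cap(A^+\setminus A)$. This set is countable by Lemma \ref{countable}. Apply Lemma \ref{move} to $A$, $X$ and $u^*\Omega u$, and put $u_j:=uv_j$. Then $(A^+,u_j)$ extends $(A,u)$, the elements $u_0du_0^*$ and $u_1du_1^*$ do not commute, and
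\begin{equation}\label{forth}
u_jpu_j^*\notin\Omega\quad\text{for every projection }p\in\Omega\cap(A^+\setminus A).
\end{equation}

Next we put $Y$ into the range. Fix $j$ and let $N:=C^*(A^+,u_j^*Yu_j)$. Let $X'$ be the set of projections $q\in N\setminus A^+$ with $u_jqu_j^*\in\Omega$. This set is also countable by Lemma \ref{countable}. By Lemma \ref{move} there is $z\in G(A^+)$ such that
\begin{equation}\label{back}
zqz^*\notin\Omega\quad\text{for every }q\in X'.
\end{equation}
Set $B_j:=zNz^*$ and $w_j:=u_jz^*$. Since $z$ commutes with $A^+$, we have $A^+\subseteq B_j$, and $(B_j,w_j)$ extends $(A^+,u_j)$. This gives (3). It also gives (1), because $w_jB_jw_j^*=u_jNu_j^*\supseteq Y$.

To prove (2), let $p\in\Omega\cap(B_j\setminus A)$ be a projection.

\noindent\textsc{Case 1:} $p\in A^+$. Then $w_jpw_j^*=u_jpu_j^*$, and \eqref{forth} applies.

\noindent\textsc{Case 2:} $p\notin A^+$. Then $q:=z^*pz$ lies in $N\setminus A^+$. Since $zqz^*=p\in\Omega$, \eqref{back} shows that $q\notin X'$. Hence $w_jpw_j^*=u_jqu_j^*\notin\Omega$.
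\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\F$ is nonempty. Using CH, write $\Q=\{x_\alpha:\alpha<\omega_1\}$ and $\F=\{C_\alpha:\alpha<\omega_1\}$, with repetitions allowed. Put $\Omega_\alpha:=\bigcup_{\beta\leq\alpha}C_\beta$. By recursion on $\alpha<\omega_1$ we define a pair $(A_s,u_s)$ for each $s\in\{0,1\}^\alpha$, so that $(A_s,u_s)$ extends $(A_t,u_t)$ whenever $t$ is an initial segment of $s$.

Start with $(A_\emptyset,u_\emptyset):=(\C1,1)$. If $\alpha$ is a limit ordinal, choose an increasing sequence $(\alpha_n)$ of smaller ordinals with supremum $\alpha$. Apply Theorem \ref{fusion} to the pairs indexed by the restrictions $s|\alpha_n$. By transitivity the resulting pair $(A_s,u_s)$ extends all earlier pairs along $s$, and $A_s$ is the closure of $\bigcup_{\beta<\alpha}A_{s|\beta}$.

For the successor step let $s\in\{0,1\}^\alpha$. By Lemma \ref{countable} there is a projection $d_s\in\D\setminus A_s$, and the set
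\[
Y_s:=\{x_\alpha,d_s\}\cup\{p\in\Omega_\alpha:p\text{ is a projection and }\dist(p,A_s)<1/3\}
\]
is countable. Let $(A_{s0},u_{s0})$ and $(A_{s1},u_{s1})$ be the pairs which Lemma \ref{step} provides for $(A_s,u_s)$, $\Omega_\alpha$, $Y_s$ and $d_s$. This completes the recursion.

Fix $\sigma\in\{0,1\}^{\omega_1}$, and abbreviate $(A_{\sigma|\alpha},u_{\sigma|\alpha})$ to $(A_\alpha,u_\alpha)$. Since $x_\alpha\in A_{\alpha+1}$, the algebras $A_\alpha$ cover $\Q$. By Lemma \ref{group}(2), the formula
\[
\Phi_\sigma(x):=u_\alpha xu_\alpha^*\quad\text{for }x\in A_\alpha
\]
defines an isometric $*$-homomorphism from $\Q$ to $\Q$. It is onto because $x_\alpha\in u_{\alpha+1}A_{\alpha+1}u_{\alpha+1}^*$. It is locally inner because every separable subalgebra lies in some $A_\alpha$.

To prove (1), let $C,D\in\F$ and choose $\alpha$ with $C\cup D\subseteq\Omega_\alpha$. Let $p\in C\setminus A_\alpha$ be a projection, and let $\beta>\alpha$ be least with $p\in A_\beta$. If $\beta$ were a limit ordinal, there would be $\delta$ with $\alpha\leq\delta<\beta$ and $\dist(p,A_\delta)<1/3$. Then $p\in Y_{\sigma|\delta}\subseteq A_{\delta+1}$, contrary to the choice of $\beta$. So $\beta=\delta+1$ for some $\delta\geq\alpha$, and $p\in\Omega_\delta\cap(A_{\delta+1}\setminus A_\delta)$. Lemma \ref{step}(2) now gives $\Phi_\sigma(p)\notin\Omega_\delta$, and hence $\Phi_\sigma(p)\notin D$. Thus every projection $p\in C$ with $\Phi_\sigma(p)\in D$ lies in $A_\alpha$. There are only countably many of these by Lemma \ref{countable}.

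To prove (2), let $\sigma\neq\tau$ and let $s$ be their longest common initial segment. By Lemma \ref{step}(3) the elements $\Phi_\sigma(d_s)$ and $\Phi_\tau(d_s)$ do not commute. They cannot lie in the same masa, so $\Phi_\sigma(\D)\neq\Phi_\tau(\D)$.
\end{proof}

\section{Inner restrictions of arbitrary automorphisms}\label{fixed}

The proof of Theorem \ref{main} uses projections in an essential way: since commuting projections are far apart, we could arrange that none of the relevant ones first appears at a limit stage. We now show that the restriction to projections cannot be removed. This section does not use CH.

\begin{theorem}\label{zfc}
For every automorphism $\Phi$ of $\Q$ there is a unitary $W\in\B$ such that the $C^*$-algebra
\[
\{x\in\D:\Phi(x)=\pi(W)x\pi(W)^*\}
\]
has density $2^{\aleph_0}$. In particular, $\Phi(\D)$ has a $C^*$-subalgebra of density $2^{\aleph_0}$ with a commutative lift.
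\end{theorem}

Index the basis of $\Hi$ by $\N\times\N$, where $\N=\{0,1,2,\dots\}$. For $S\subseteq\N\times\N$ let $P_S$ be the corresponding diagonal projection. For $n\in\N$ and $f:\N\to\N$ put
\[
z_n:=\pi(P_{\{n\}\times\N})\quad\text{and}\quad e_f:=\pi(P_{\{(n,m):m<f(n)\}}).
\]
We write $f\leq^*g$ if $f(n)\leq g(n)$ for all but finitely many $n$. This is equivalent to $e_f\leq e_g$. Note that $z_ne_f=0$ for all $n$ and $f$.

\begin{lemma}\label{diagonal}
Let $x\in\Q$, and let $f_i,g_i:\N\to\N$ for $i\in\N$.
\begin{enumerate}
\item If $z_nx=0$ for all $n$, then $e_gx=x$ for some $g$.
\item If $e_{g_i}x=x$ for all $i$, then there is $g$ with $e_gx=x$ and $g\leq^*g_i$ for all $i$.
\item If $e_{f_i}x=0$ for all $i$, then there is $f$ with $e_fx=0$ and $f_i\leq^*f$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a lift of $x$, and suppose that $S_0,S_1,\dots$ are sets for which each $P_{S_i}X$ is compact. Choose finite sets $F_i$ with $\|P_{S_i\setminus F_i}X\|<2^{-i}$. Any $S\subseteq S_0\cup\bigcup_{i\geq1}(S_i\setminus F_i)$ is a disjoint union of subsets of the sets on the right. So $P_SX$ is a norm-convergent sum of compact operators, and $\pi(P_S)x=0$. Also choose $0=n_0<n_1<\cdots$ such that $F_i\subseteq\{n:n<n_i\}\times\N$ for $i\geq1$.

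For (1), take $S_i=\{i\}\times\N$, and let $g(i)$ exceed every second coordinate occurring in $F_i$. For (2), take $S_i=\{(n,m):m\geq g_i(n)\}$ and $g(n)=\min\{g_i(n):n_i\leq n\}$. In both cases the set $S=\{(n,m):m\geq g(n)\}$ is of the kind just considered, so $(1-e_g)x=0$. For (3), take $S_i=\{(n,m):m<f_i(n)\}$ and $f(n)=\max\{f_i(n):n_i\leq n\}$, and use $S=\{(n,m):m<f(n)\}$.
\end{proof}

In the next definition and two lemmas, $\Psi$ denotes an automorphism of $\Q$ with $\Psi(z_n)=z_n$ for all $n$.

\begin{definition}
Write $f\prec g$ if
\[
f+1\leq^*g,\qquad\Psi(e_f)\leq e_g,\qquad\text{and}\qquad\Psi^{-1}(e_f)\leq e_g.
\]
A \emph{cut} consists of two sequences $f_0\prec f_1\prec\cdots$ and $g_0\succ g_1\succ\cdots$ with $f_i\prec g_j$ for all $i,j$. A function $h$ \emph{fills} the cut if $f_i\leq^*h\leq^*g_i$ for all $i$.
\end{definition}

Observe that $f'\leq^*f\prec g\leq^*g'$ implies $f'\prec g'$. In particular $\prec$ is transitive. Every cut is filled by some function, for instance by
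\[
h(n)=\max_{i\leq n}\,\min\{f_i(n),g_0(n),\dots,g_i(n)\}.
\]

\begin{lemma}\label{interpolate}
Let $h:\N\to\N$.
\begin{enumerate}
\item There is $g\succ h$.
\item If $g_0\succ g_1\succ\cdots$ and $h\leq^*g_i$ for all $i$, then there is $g\succ h$ with $g\leq^*g_i$ for all $i$.
\item If $f_0\prec f_1\prec\cdots$ and $f_i\leq^*h$ for all $i$, then there is $f\prec h$ with $f_i\leq^*f$ for all $i$.
\end{enumerate}
Consequently there exists a cut.
\end{lemma}

\begin{proof}
Put $x:=e_{h+1}+\Psi(e_h)+\Psi^{-1}(e_h)$. Since $x$ is a sum of projections, $e_gx=x$ holds exactly when each summand lies under $e_g$, that is, when $h\prec g$. Because $\Psi$ fixes $z_n$, we have $z_nx=0$ for all $n$. So (1) follows from Lemma \ref{diagonal}(1). In (2) we have $h\leq^*g_{i+1}\prec g_i$, so $e_{g_i}x=x$ for all $i$, and Lemma \ref{diagonal}(2) applies.

In (3) we have $f_i\prec h$ for all $i$. In particular $h(n)>0$ for all but finitely many $n$. Put $h^-:=\max(h-1,0)$ and
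\[
y:=(1-e_{h^-})+(1-\Psi(e_h))+(1-\Psi^{-1}(e_h)).
\]
Then $e_fy=0$ exactly when $f\prec h$, and Lemma \ref{diagonal}(3) applies.

To obtain a cut, use (1) to build $f_0\prec f_1\prec\cdots$. Put $g_0(n):=\max_{i\leq n}f_i(n)$, and use (3) repeatedly to get $g_0\succ g_1\succ\cdots$ with $f_i\leq^*g_j$ for all $i,j$. Then $f_i\prec f_{i+1}\leq^*g_j$.
\end{proof}

The next argument follows the pattern of the proof of Urysohn's lemma. Let $\Delta$ be the set of dyadic rationals in $(0,1)$.

\begin{lemma}\label{urysohn}
Let $((f_i),(g_i))$ be a cut.
\begin{enumerate}
\item There are functions $h_q$, $q\in\Delta$, which fill the cut and satisfy $h_q\prec h_{q'}$ whenever $q<q'$.
\item There is $a\in\D$ with $\Psi(a)=a$ and $e_{f_i}\leq a\leq e_{g_i}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k_0$ fill the cut. By Lemma \ref{interpolate}(2) and (3), it belongs to a chain $\cdots\prec k_{-1}\prec k_0\prec k_1\prec\cdots$ of functions which fill the cut. Then $((f_i),(k_{-i}))$ and $((k_i),(g_i))$ are cuts. A function filling the first is $\prec k_0$, a function filling the second is $\succ k_0$, and both fill the original cut. Put $h_{1/2}:=k_0$. Repeat the construction in the two new cuts to define $h_{1/4}$ and $h_{3/4}$, and continue in this way.

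(2) Put $p_q:=e_{h_q}$ and
\[
a_m:=2^{-m}\sum_{j=1}^{2^m-1}p_{j/2^m}\in\D.
\]
The projections $p_q$ increase with $q$. So for each character $\chi$ of $\D$ there is $t\in[0,1]$ such that $\chi(p_q)=0$ for $q<t$ and $\chi(p_q)=1$ for $q>t$. Then $|\chi(a_m)-(1-t)|\leq2^{-m}$. Hence $(a_m)$ converges in norm to some $a\in\D$. From $(1-2^{-m})e_{f_i}\leq a_m\leq e_{g_i}$ we get $e_{f_i}\leq a\leq e_{g_i}$.

For $j<2^m-1$ we have $\Psi^{\pm1}(p_{j/2^m})\leq p_{(j+1)/2^m}$. Bounding the last term of the sum by $1$, we find that $\Psi^{\pm1}(a_m)\leq a_m+2^{-m}$. In the limit, $\Psi(a)\leq a$ and $\Psi^{-1}(a)\leq a$. Therefore $\Psi(a)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
The projections $\Phi(z_n)$ are nonzero and pairwise orthogonal. Lift them one at a time, each in the orthogonal complement of the earlier lifts, to pairwise orthogonal projections $R_n$ of infinite rank. By adding at most one dimension to each $R_n$ we may assume that $\sum_nR_n=1$. Choose a unitary $W$ with $WP_{\{n\}\times\N}W^*=R_n$ for all $n$. Then $\Psi:=\Ad\pi(W)^*\circ\Phi$ fixes every $z_n$, and the algebra in the theorem is the set of fixed points of $\Psi$ in $\D$.

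By Lemmas \ref{interpolate} and \ref{urysohn}(1) there are functions $h_q$, $q\in\Delta$, with $h_q\prec h_{q'}$ for $q<q'$. Let $r\in(0,1)$, and choose sequences in $\Delta$ which increase and decrease strictly to $r$. The corresponding functions form a cut. So Lemma \ref{urysohn}(2) gives $a_r\in\D$ with $\Psi(a_r)=a_r$ and
\[
e_{h_q}\leq a_r\leq e_{h_{q'}}\quad\text{for all }q,q'\in\Delta\text{ with }q<r<q'.
\]
If $r<r'$, choose $q,q'\in\Delta$ with $r<q<q'<r'$. Then $a_{r'}-a_r\geq e_{h_{q'}}-e_{h_q}$, and the right side is a nonzero projection because $h_q+1\leq^*h_{q'}$. Hence $\|a_{r'}-a_r\|\geq1$, and the fixed points of $\Psi$ in $\D$ have density $2^{\aleph_0}$. Their image under $\Phi$ lies in $\pi(W\ell^\infty W^*)$, so it has a commutative lift.
\end{proof}

\begin{example}
Assume CH, let $\Phi$ be as in Corollary \ref{nolift}, and put $\mathcal{M}:=\Phi(\D)$. By the solution of the Kadison--Singer problem \cite{MSS}, every pure state of $\ell^\infty$ extends uniquely to a state of $\B$. Hence every pure state of $\D$ extends uniquely to a state of $\Q$, and the same is true of $\mathcal{M}$. Thus a masa of $\Q$ can have this extension property and have no commutative lift. Each separable subalgebra of $\mathcal{M}$ is unitarily equivalent to a subalgebra of $\D$, since $\Phi$ is locally inner. By Theorem \ref{zfc} the same holds for some nonseparable subalgebras of $\mathcal{M}$, but each of those contains only countably many projections.
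\end{example}

All the automorphisms constructed in this paper are locally inner, so they fix the unitary equivalence class of every Busby invariant $A\to\Q$ with $A$ separable. Corollary \ref{nolift} shows that this does not control their action on $\D$. We do not decide here whether every automorphism of $\Q$ must be locally inner.

\end{document}
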